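\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\wh}{\widehat}
\newcommand{\ess}{\mathrm{ess}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\rank}{rank}

\begin{document}

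\title[Functional models in unions of discs]{Functional models and exact
spectral sets of nondissipative operators in unions of discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=A_0+i\psi(A_0)F\psi(A_0)$, where $A_0$ is self-adjoint and $F$ is
bounded. For concave $\psi^2$, Yakubovich gave a Nagy--Foia\c s type model of
$A$ in parabolic domains of more than critical width. We construct an explicit
model for arbitrary $\psi$, in a union of discs centred on the real line. We
also reach the critical width: if $k^2t^2-\psi(t)^4$ is convex for some $k<1$
and $\|F\|\le1$, then the closure of the union of the discs $B(t,\psi(t)^2)$ is
a complete $K$-spectral set with $K\le C(1-k)^{-1/2}$. This order is sharp, and
the statement is false for $k=1$. Finally, we determine when the characteristic
function can be taken to be a finite matrix, and give the sharp bound for its size.
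\end{abstract}
\maketitle

\section*{INTRODUCTION}

We consider operators
\begin{equation}\label{A}
A=A_0+i\psi(A_0)F\psi(A_0)
\end{equation}
on a separable complex Hilbert space $X\neq0$. Here $A_0$ is self-adjoint, with
spectral measure $E$, the operator $F$ is bounded, and $\psi\ge0$. We write
$\phi=\psi^2$, and $B(t,r)$ is the open disc with centre $t$ and radius $r$.
The spectrum of $A$ is controlled by the discs $B(t,\|F\|\phi(t))$; see
\cite{CT} for enclosures of this kind. Each point of each of these discs is an
eigenvalue of some operator \eqref{A}, already when $\dim X=1$. We ask how close
to their union one can come and still have a functional model or a dilation.

Yakubovich \cite{Y2}, using his scheme from \cite{Y1}, studied \eqref{A} under
the following hypothesis.
\begin{itemize}
\item[(Y)] Either $\phi$ is even on $\BR$, or it is defined on $[0,\infty)$ and
$\sigma(A_0)\subset(0,\infty)$. It is continuous, $C^1$ off the origin and
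concave on $[0,\infty)$, with $\phi\ge1$ and $\phi(+\infty)=\infty$. Finally,
$\varkappa:=\|F\|_\ess k_0<1$, where $k_0=\lim_{t\to+\infty}\phi(t)/t$.
\end{itemize}
Put $\mu_0=\|F\|_\ess/\sqrt{1-\varkappa^2}$ and
$$
\Om_{\mu,R}=B(0,R)\cup\{x+iy:\ x\in\operatorname{int}\mathcal D(\phi),\ |y|<\mu\phi(x)\}.
$$
His main result \cite[Theorem 5.6]{Y2} says that for each $\mu>\mu_0$ there is
$R$ such that $A$ is similar to multiplication by $z$ on a quotient
$E^2(\Om_{\mu,R},X)/\de E^2(\Om_{\mu,R},X)$ of the Smirnov class, with an
explicit operator function $\de$. Hence $\clos\Om_{\mu,R}$ is a $K$-spectral
set for some $K$, and $A$ has a normal boundary dilation up to similarity.
We call a closed set $\Sigma\supset\sigma(A)$ a \emph{complete $K$-spectral set}
if $\|f(A)\|\le K\sup_\Sigma\|f\|$ for all rational matrix functions $f$ bounded
on $\Sigma$.

We strengthen this theorem in three ways.

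First, all conditions on the shape of $\psi$ are removed (Theorem \ref{T1} and
Corollary \ref{C1}). It is enough that for some $a>\|F\|_\ess$ the discs
$B(t,a\phi(t))$, $t\in\sigma(A_0)$, do not cover the plane. The model lives on
their union with one more disc. This set follows the gaps of $\sigma(A_0)$ and
may have infinitely many components.

Second, we pass to the critical width. Theorem \ref{T2}, our main result, shows
that the exact enclosure is a complete $K$-spectral set as soon as
$(\phi^2)''\le2k^2$ for some $k<1$, with the best possible order of $K$. Under
(Y), it gives one complete $K$-spectral set that fits into a domain
$\Om_{\mu,R}$ for \emph{every} $\mu>\mu_0$, with $K\le C(1-\varkappa)^{-1/2}$
(Corollary \ref{C3}).

Third, it is suggested in the introduction of \cite{Y2} that further conditions
on $A_0$ might give a model with a matrix-valued characteristic function.
Theorem \ref{T3} gives the necessary and sufficient condition, which is bounded
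overlap of the discs. The multiplicity of the overlap is the sharp bound for the
size of the matrix.

Let us compare this with other work. Models of sectorial operators, in sectors
larger than the critical one, were found by Gal\'e, Miana and Yakubovich
\cite{GMY}. When the enclosure is convex, it contains the numerical range, and
the results of \cite{DD,Cr,CP} apply. The constant $2$ for the numerical range
was recently obtained by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS},
and for matrix functions in \cite{OAI}. In the convex case these results are
better than Theorem \ref{T2}. But when $A_0$ is not semibounded, the numerical
range may be the whole plane. Nonconvex sets were treated by Dritschel, Est\'evez
and Yakubovich \cite{DEY}, Crouzeix and Greenbaum \cite{CG}, and Putinar and
Tsikalas \cite{PT}. Their criteria for general domains involve finitely many
boundary curves, and exterior discs of fixed radius or an integrable scalar lower
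bound for the double layer kernel. In our situation such a bound need not exist
even for a double sector, where the best one is homogeneous of degree $-1$.

The proof of Theorem \ref{T2} starts from the double layer method of
\cite{DD,CP}. As in \cite{CG}, we add a term that makes the kernel positive;
here this term is a function of $A_0$. The remaining conjugate Cauchy integral is
estimated by reflection, in the spirit of \cite{BBC}. We reflect in a moving
circle, which gives a pseudoanalytic extension in the sense of Dyn'kin \cite{Dy}.
The proof of Theorem \ref{T3} combines the artificial gap and determinant method
of Markus and Matsaev (see \cite{Ma}) with interpolation on finite unions of
Carleson sequences, which goes back to Vasyunin (see \cite{Ni}). For related
results on similarity to contractions with finite defects, see \cite{Gam}.

The results are stated in Section 1. The model is constructed in Section 2.
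Sections 3 and 4 contain the proof of Theorem \ref{T2}, and Section 5 that of
Theorem \ref{T3}. In Section 6 we return to parabolic domains. The geometric
lemmas are proved in Section 7.

\section{THE MODEL AND THE MAIN RESULTS}

\subsection{Precise definition of $A$}
In all our statements $\phi$ is a Borel function with $\phi(t)=O(1+|t|)$. Let
$X_+=\mathcal D(|A_0|^{1/2})\subset X\subset X_-$ be the usual triple. Formula
\eqref{A} defines a bounded map $X_+\to X_-$. We regard $A$ as the operator in
$X$ with domain $\{\xi\in X_+:A\xi\in X\}$; this agrees with \cite{Y2}. Put
$$
R_0(z)=(z-A_0)^{-1},\qquad H(z)=I-iF\phi(A_0)R_0(z).
$$
If $z\notin\sigma(A_0)$ and $\|F\|\,\|\phi(A_0)R_0(z)\|<1$, the Neumann series
shows that $z-A:X_+\to X_-$ is invertible. So $z\notin\sigma(A)$, and
\begin{gather}
\De(z):=(z-A)^{-1}-R_0(z)=R_0(z)\psi(A_0)H(z)^{-1}iF\psi(A_0)R_0(z),\label{De}\\
(z-A)^{-1}\psi(A_0)=R_0(z)\psi(A_0)H(z)^{-1}.\label{RB}
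\end{gather}

\subsection{Regular sets and the control model}
Let $\Om\ne\BC$ be an open set that contains the segment $[z,\bar z]$ whenever
it contains $z$. Its components $\Om_j$ are simply connected. Choose conformal
maps $\gamma_j:\BD\to\Om_j$ that are real and increasing on $(-1,1)$. The space
$E^2(X)=E^2(\Om,X)$ consists of the holomorphic $f:\Om\to X$ with
$$
\|f\|^2=\sum_j\big\|(f\circ\gamma_j)(\gamma_j')^{1/2}\big\|_{H^2(X)}^2<\infty.
$$
For real $t$ put $d(t)=\dist(t,\BC\setminus\Om)$. For $t\in\Om\cap\BR$, let
$b_t$ map the component containing $t$ conformally onto $\BD$, with $b_t(t)=0$
and $b_t'(t)>0$, and let $b_t=1$ on the other components. The Schwarz lemma and
the Koebe theorems give, for $z\in\Om$ and $0<s<1$,
\begin{equation}\label{Koebe}
|b_t(z)|\le\frac{|z-t|}{d(t)},\qquad b_t'(t)\ge\frac1{4d(t)},\qquad
|b_t(z)|>\frac s8\ \text{ if }\ |z-t|\ge sd(t).
\end{equation}

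\begin{definition}
Put $k_t(z)=d(t)^{1/2}b_t(z)/(z-t)$. We call $\Om$ \emph{regular} if
$M:=\sup_t\|k_t\|_{E^2}<\infty$.
\end{definition}

\begin{lemma}\label{Lreg}
Every union $\Om\ne\BC$ of open discs centred on $\BR$ is regular, with $M\le2$.
The domains $\Om_{\mu,R}$ are regular.
\end{lemma}

For a regular set, $\gamma_j$ and $\gamma_j'$ are of bounded type. Integrals
over the boundary $\Ga$ of $\Om$ are understood as sums over $j$ of integrals
over the unit circle, with $z=\gamma_j(\zeta)$. Almost every such $z$ is nonreal,
since $\partial\Om_j$ has at most two real points. For a family of scalar
functions $g_t(z)$, the operator $g_{A_0}(z)$ is defined by the spectral theorem
in the variable $t$. Put
$$
\Theta(z)=b_{A_0}(z),\qquad \de(z)=\Theta(z)-iF\,d(A_0)^{1/2}k_{A_0}(z).
$$
On a quotient of $E^2(X)$, the operator $\wh M_z$ is given by $\wh M_z[f]=[zf]$
whenever $f,zf\in E^2(X)$. The operators $\wh M_h$, $h\in H^\infty(\Om)$, are
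defined likewise.

\begin{theorem}\label{T1}
Let $\Om$ be regular, $E(\Om\cap\BR)=I$, $\phi=d$ and $\|F\|\le r$, where $0<r<1$.

{\rm(1)} $\de$ is holomorphic and $\|\de-\Theta\|\le r$ in $\Om$. Moreover,
$\|\de^{-1}\|\le(1-r)^{-1}$ a.e.\ on $\Ga$.

{\rm(2)} The weak integral
$$
Wf=\frac1{2\pi i}\int_\Ga(z-A)^{-1}\psi(A_0)f(z)\,dz
$$
maps $E^2(X)$ onto $X$, and $\ker W=\de E^2(X)$.

{\rm(3)} The induced isomorphism $\wh W:E^2(X)/\de E^2(X)\to X$ satisfies
$A=\wh W\wh M_z\wh W^{-1}$, including domains. Also $\|\wh W\|\le M/(1-r)$ and
$\|\wh W^{-1}\|\le9M$.
\end{theorem}

We put $h(A)=\wh W\wh M_h\wh W^{-1}$ for $h\in H^\infty(\Om)$. The choice
$\phi=d$ is only a normalization:

\begin{corollary}\label{C1}
Let $\psi$ be any positive Borel function on $\sigma(A_0)$, and let
$a>\|F\|_\ess$. Suppose that $\Om^0=\bigcup_{t\in\sigma(A_0)}B(t,a\phi(t))$ is
not the whole plane. Then there is $R\ge0$ such that, for every regular
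$\Om\supset\Om^0\cup B(0,R)$, the operator $A$ can be rewritten so as to satisfy
the hypotheses of Theorem \ref{T1}. The set $\Om^0\cup B(0,R)$ is itself regular.
If $a>\|F\|$, one can take $R=0$.
\end{corollary}

\subsection{The critical width}

\begin{theorem}\label{T2}
There is an absolute constant $C_0$ with the following property. Let $0<k<1$,
and let $\phi:\BR\to[0,\infty)$ be such that
\begin{equation}\label{conv}
k^2t^2-\phi(t)^2\quad\text{is convex on }\BR.
\end{equation}
Suppose that $\ker\phi(A_0)=0$ and $\|F\|\le1$. Then
$$
\Sigma=\clos\bigcup_{t\in\BR}B(t,\phi(t))
$$
is a complete $K$-spectral set for $A$, with $K=C_0/\sqrt{1-k^2}$. No constant
smaller than $(1+k)/\sqrt{1-k^2}$ works for all such $\phi$ and $A$. For $k=1$,
the set $\Sigma$ need not be $K$-spectral for any $K$.
\end{theorem}

Condition \eqref{conv} holds for $\phi=kd$, whatever $\Om$ is, because
$t^2-d(t)^2=\sup_{z\notin\Om}(2t\Re z-|z|^2)$. So Theorem \ref{T2} applies to
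every operator from Theorem \ref{T1}, with $k=r$ and the discs $B(t,rd(t))$.

\begin{corollary}\label{C2}
{\rm(1)} In Theorem \ref{T1}, $\|h(A)\|\le C_0(1-r^2)^{-1/2}\sup_\Om\|h\|$ for
all bounded holomorphic matrix functions $h$.

{\rm(2)} In Theorem \ref{T2}, let $\la\notin\Sigma$. Then $(A-\la)^{-1}$ is
similar, with condition number at most $K$, to an operator that has a normal
rational dilation with spectrum in the boundary of
$\clos\{(z-\la)^{-1}:z\in\Sigma\}$.
\end{corollary}

\subsection{Matrix models}
In the setting of Theorem \ref{T1}, a \emph{matrix model of size $n$} is an
isomorphism of $E^2(\BC^n)/\vartheta E^2(\BC^n)$ onto $X$ that takes $\wh M_z$ to
$A$ and each $\wh M_h$ to $h(A)$. Here $\vartheta$ is an $n\times n$ matrix
function, inner in each component of $\Om$. The multiplicity of the overlap of
the discs $B(t,sd(t))$ is
$$
m(s)=\sup_{z}\ \rank E\{t:\ |z-t|<sd(t)\}.
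$$

\begin{theorem}\label{T3}
In the setting of Theorem \ref{T1}, let $r<s<1$. Then $A$ has a matrix model if
and only if $m(s)<\infty$. In this case it has one of size $m(s)$, and for some
$F$ with $\|F\|<s$ there is none of smaller size.
\end{theorem}

\section{THE CONTROL MODEL}

We shall use the following approximation in Theorems \ref{T1} and \ref{T2}. Let
compact sets $K_n$ increase to $\{\phi>0\}$. Put $P_n=E(K_n)$ and
$F_n=(1-\frac1n)P_nFP_n$. Let $A_n$ be the bounded operator on $P_nX$ given by
\eqref{A} with $F_n$ in place of $F$. Its spectrum lies in the compact set
$$
\bigcup_{t\in K_n}\big\{z:\ |z-t|\le(1-\tfrac1n)\|F\|\phi(t)\big\}.
$$
The function $\De_n(z)=((z-A_n)^{-1}-R_0(z))P_n$ is given by \eqref{De} with
$F_n$. Hence $\De_n(z)\to\De(z)$ strongly whenever $z\notin\sigma(A_0)$ and
$\|F\|\|\phi(A_0)R_0(z)\|<1$.

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{Koebe}, $d(t)^{1/2}|k_t|\le1$. Since $\Theta$ is unitary on $\Ga$,
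statement (1) follows. On $\Ga$ we have $\de=H\Theta$ and $\|H-I\|\le r$.

\emph{The case $F=0$.} By the spectral theorem,
\begin{equation}\label{adm}
\frac1{2\pi}\int_\Ga\|\psi(A_0)R_0(z)\xi\|^2|dz|\le M^2\|\xi\|^2,
\end{equation}
and the same holds with $R_0(z)^*$. Hence
$W_0g=\frac1{2\pi i}\int_\Ga R_0\psi(A_0)g\,dz$ has norm at most $M$ on
$L^2(|dz|/2\pi,X)$. For scalar $g\in E^2$, the Cauchy formula in $H^1$, applied
to $k_tg/b_t$, gives
\begin{equation}\label{Cauchy}
\frac1{2\pi i}\int_\Ga\frac{g(z)}{z-t}\,dz=g(t).
\end{equation}
Represent $A_0$ as a multiplication operator on an $L^2$ space. On $E^2(X)$,
the operator $W_0$ acts in each fibre by $g\mapsto d(t)^{1/2}g(t)$. So its kernel
there is $\Theta E^2(X)$.

By \eqref{RB}, $Wf=W_0(H^{-1}f)$ for general $F$. Therefore $\|W\|\le M/(1-r)$
and $\de E^2(X)\subset\ker W$.

\emph{A right inverse.} Put
$$
e_t=\frac{k_t}{d(t)b_t'(t)},\qquad l_t(z)=\frac{d(t)e_t(z)-d(t)^{1/2}}{z-t}.
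$$
Then $\|e_t\|\le4M$ and $e_t(t)=d(t)^{-1/2}$, so $l_t$ is holomorphic. As
$b_tl_t=d(t)^{1/2}k_te_t-k_t$, we get $\|l_t\|\le5M$. For $\xi\in X$, the function
$$
f_\xi=e_{A_0}\xi-iFl_{A_0}\xi=He_{A_0}\xi+iF\psi(A_0)R_0\xi
$$
thus lies in $E^2(X)$ and has norm at most $9M\|\xi\|$. By \eqref{De} and
\eqref{Cauchy},
\begin{equation}\label{Wh}
W(hf_\xi)=h(A_0)\xi+\frac1{2\pi i}\int_\Ga h\,\De\xi\,dz,\qquad h\in H^\infty(\Om).
\end{equation}
For fixed $n$ and $t$ we have $\|\De_n\|\le C|k_t|^2$ off a compact subset of
$\Om$. By the radial maximal theorem, we can move the Riesz--Dunford contours
$\gamma_j(\{|\zeta|=\mathrm{const}\})$ to $\Ga$. This gives
$$
\frac1{2\pi i}\int_\Ga h\De_n\,dz=(h(A_n)-h(A_0))P_n.
$$
By \eqref{De} and \eqref{adm}, the functions $\langle\De_n\xi,\xi'\rangle$ have
a common integrable majorant on $\Ga$. So \eqref{Wh} yields
\begin{equation}\label{wlim}
h(A_n)P_n\xi\to W(hf_\xi)\quad\text{weakly}.
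\end{equation}
Taking $h=1$, we obtain $Wf_\xi=\xi$.

\emph{The kernel.} Replace $F$ by $\alpha F$, $0\le\alpha\le1$. The operators
$W$ are onto, the operators of multiplication by $\de$ are bounded below, and
both are norm continuous in $\alpha$. Hence the orthogonal projections onto
$\ker W$ and onto $\de E^2(X)$ are norm continuous. Their difference is a
projection that vanishes for $\alpha=0$, so it vanishes for $\alpha=1$. This
proves (2) and the bounds in (3).

\emph{Intertwining.} Take $s\in(r,1)$ and $\la=\gamma_1(is)$. Then
$|b_t(\la)|\ge s$ for all $t$, so $\de(\la)$ is invertible. By \eqref{Koebe},
$\|d(A_0)R_0(\la)\|\le1/s$, so $\la\notin\sigma(A)$. Let $f,zf\in E^2(X)$.
Formula \eqref{Cauchy} for $(z-t)f$ shows that $\int_\Ga f\,dz=0$. The resolvent
identity then gives
$$
(\la-A)^{-1}W((\la-z)f)=Wf.
$$
Thus $\wh W\wh M_z\wh W^{-1}\subset A$. Since $\de(\la)$ is invertible, each
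coset contains a function $g$ with $g(\la)=0$, and then $g/(\la-z)\in E^2(X)$.
So $\la-\wh M_z$ is onto. As $\la-A$ is injective, the inclusion is an equality.
\end{proof}

\section{OUTLINE OF THE PROOF OF THEOREM \ref{T2}}

Assume \eqref{conv}, and put $\eps=1-k^2$ and $U=\{t:\phi(t)>0\}$. In Sections
3, 4 and 7, $C$ denotes absolute constants. The next two lemmas are proved in
Section 7.

\begin{lemma}\label{Lgeo}
The function $\phi$ is $k$-Lipschitz. For each $x\in\BR$, the function
$t\mapsto(x-t)^2-\phi(t)^2$ has a unique minimum point $c=c(x)$. Its minimum is
$-Y(x)^2$, where $Y\ge0$ and $\{Y>0\}=U$. The function $c$ is nondecreasing and
Lipschitz. With
$$
\rho=\phi(c),\qquad u_t(x)=(x-t)^2+Y(x)^2-\phi(t)^2,
$$
we have
\begin{equation}\label{geo}
(x^2+Y^2)'=2c,\qquad u_t\ge\eps(t-c)^2,\qquad Y^2\ge\eps\rho^2.
\end{equation}
\end{lemma}

Thus $\Sigma$ is the closure of
$$
\Sigma_0=\{x+iy:x\in U,\ |y|\le Y(x)\}=\bigcup_{t\in U}\clos B(t,\phi(t)).
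$$
Until the end of Section 4, $\Ga$ denotes the positively oriented union of the
graphs $\Ga_\pm$ of $\pm Y$ over $U$. At $z=x\pm iY(x)$ it is tangent to the
circle $|z-c|=\rho$. The outer normal is $\nu=(z-c)/\rho$, and $dz=i\nu|dz|$.
On $U$ we put
$$
v=Y'=\frac{c-x}Y,\qquad ds=\frac\rho Y\,dx,\qquad d\tau=\frac Y\rho\,c'\,dx,
\qquad \chi=\Big(\frac{\eps\rho^2}{Y^2}\Big)^{1/4}\le1.
$$
The functions $v$ and $\chi$ are locally Lipschitz in $U$, and
\begin{equation}\label{v}
\sqrt{1+v^2}=\rho/Y\le\eps^{-1/2},\qquad c'=1+v^2+Yv'.
\end{equation}
In particular, $ds$ is arc length.

\begin{lemma}\label{Lint}
For $t\in U$, each of the integrals
\begin{gather*}
J_1(t)=\int_U\min\Big(1,\frac{(t-c)^2}{\phi(t)^2}\Big)\frac{\phi(t)}{u_t}\,ds,\qquad
J_2(t)=\int_U\frac{\phi(t)}{u_t+\chi Y^2}\,ds,\\
J_3(t)=\int_U\frac{\phi(t)}{Y^2}\log\Big(1+\frac{\chi Y^2}{u_t}\Big)d\tau
\end{gather*}
is at most $C\eps^{-1/2}$.
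\end{lemma}

Here $u_t$ vanishes exactly on the set $\{c=t\}$. This set is $\tau$-null, and
the integrand of $J_1$ is taken to be zero on it.

Theorem \ref{T2} will follow by approximation from the next statement.

\begin{proposition}\label{P}
Suppose that $\sigma(A_0)$ is a compact subset of $U$ and $\|F\|<1$. Let $f$ be
a matrix function, holomorphic near $\Sigma_0$, with $\|f\|\le1$ on $\Sigma_0$.
Then $\|f(A)\|\le C_0\eps^{-1/2}$.
\end{proposition}

In this situation the spectra of $A$ and $A_0$ are compact subsets of the
interior of $\Sigma_0$, and $\De(z)=O(|z|^{-2})$ at infinity. We apply the
formulas of Cauchy and Green over compact subintervals of the components of $U$,
and then exhaust these components. The vertical sides give no contribution in
the limit, because $Y\to0$ at a finite endpoint and $Y=O(|x|)$ at infinity. With
$S(z)=\nu\De(z)+(\nu\De(z))^*$, Cauchy's formula gives
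\begin{equation}\label{split}
2\pi\big(f(A)-f(A_0)\big)=\int_\Ga f\otimes S\,|dz|
-\Big(\int_\Ga f^*\otimes\nu\De\,|dz|\Big)^*,\qquad\int_\Ga S\,|dz|=0.
\end{equation}
These integrals converge absolutely, since $J_2(t)<\infty$. We estimate the two
terms on the right separately.

\section{THEOREM \ref{T2}: DETAILS OF PROOF}

The next three lemmas assume the hypotheses of Proposition \ref{P}. Inside inner
products, a function of $t$ stands for the same function of $A_0$. Put
$p(z,t)=|z-t|^2-\phi(t)^2$. For $z\in\Ga$ put
$$
\omega(z,t)=\frac{\phi(t)}{|z-t|^2}
+\frac{\phi(t)}{p(z,t)}\Big|\frac{\phi(t)}{\bar z-t}-\nu\Big|^2,
$$
where the second term is zero for $t=c$. Since $\nu=\rho/(\bar z-c)$, we have
\begin{equation}\label{nu}
\Big|\frac{\phi(t)}{\bar z-t}-\nu\Big|
=\frac{|\phi(t)-\phi(c)+\nu(t-c)|}{|z-t|}\le2\min\Big(1,\frac{|t-c|}{\phi(t)}\Big).
\end{equation}
By \eqref{geo}, the function $\omega(z,\cdot)$ is therefore bounded on $\sigma(A_0)$.

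\begin{lemma}\label{Lpt}
{\rm(i)} $S(z)+\omega(z,A_0)\ge0$ for $z\in\Ga$.

{\rm(ii)} For $z\notin\Sigma_0$ we have $\De(z)=Q^{1/2}TQ^{1/2}$, where
$Q=\phi(A_0)p(z,A_0)^{-1}$ and $\|T\|\le3$.
\end{lemma}

\begin{proof}
Let $\eta=\De(z)\xi$. Then $(z-A_0)\eta=i\psi(A_0)F\psi(A_0)(\eta+R_0\xi)$, so
$$
\|\psi(A_0)^{-1}(z-A_0)\eta\|^2\le\|\psi(A_0)(\eta+R_0\xi)\|^2.
$$
Expanding, we get
\begin{equation}\label{key}
\Big\langle\frac p\phi\eta,\eta\Big\rangle\le
2\Re\Big\langle\frac\phi{\bar z-t}\eta,\xi\Big\rangle
+\Big\langle\frac\phi{|z-t|^2}\xi,\xi\Big\rangle.
\end{equation}
For $z\in\Ga$, the Cauchy--Schwarz inequality gives
$$
2\Re\Big\langle\Big(\frac\phi{\bar z-t}-\nu\Big)\eta,\xi\Big\rangle\le
\Big\langle\frac p\phi\eta,\eta\Big\rangle
+\Big\langle\frac\phi p\Big|\frac\phi{\bar z-t}-\nu\Big|^2\xi,\xi\Big\rangle.
$$
Adding the two inequalities yields
$0\le2\Re\langle\nu\eta,\xi\rangle+\langle\omega\xi,\xi\rangle$, which is (i).
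For (ii), put $\alpha=\|Q^{-1/2}\eta\|$ and $\beta=\|Q^{1/2}\xi\|$. Since
$\phi(t)\le|z-t|$, inequality \eqref{key} implies
$\alpha^2\le2\alpha\beta+\beta^2$. Hence $\alpha\le3\beta$.
\end{proof}

\begin{lemma}\label{Ldl}
$\|\int_\Ga f\otimes S\,|dz|\,\|\le C\eps^{-1/2}$.
\end{lemma}

\begin{proof}
On $\Ga$ we have $p(z,t)=u_t$ and $u_t+\chi Y^2\le2|z-t|^2$. By \eqref{nu},
$$
\int_\Ga\omega(z,t)|dz|\le4J_2(t)+8J_1(t)\le C\eps^{-1/2}.
$$
Write $S=(S+\omega)-\omega$. Both kernels are positive, and by \eqref{split} they
have the same integral. For a positive kernel $N$, the Cauchy--Schwarz inequality
gives $\|\int f\otimes N\|\le\|\int N\|$. The lemma follows.
\end{proof}

\begin{lemma}\label{Lconj}
$\|\int_{\Ga_\pm}f^*\otimes\De\,dz\|\le C\eps^{-1/2}$.
\end{lemma}

\begin{proof}
Passing to $A^*$ and $f(\bar z)^*$ interchanges the two signs, so consider
$\Ga_+$. Let
$$
G=\{x+iy:\ x\in U,\ Y\le y\le(1+\chi)Y\},
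$$
and let $\Ga'$ be the upper boundary of $G$. For $z=x+iy\in G$ put
$\Pi=y^2-Y^2=|z-c|^2-\rho^2$. We reflect $z$ in the circle that touches $\Ga_+$
directly below it:
$$
z^*=c+\frac{\rho^2}{\bar z-c}=z-\frac\Pi{\bar z-c},\qquad g(z)=f(z^*)^*.
$$
Since $z^*\in\clos B(c,\rho)\subset\Sigma_0$, the function $g$ is locally
Lipschitz and $\|g\|\le1$. On $\Ga_+$ it equals $f^*$. By \eqref{geo},
$\partial\Pi=\bar z-c$, and so
$$
\partial z^*=-\frac{\Pi c'}{2(\bar z-c)^2}.
$$
The Schwarz--Pick inequality in $B(c,\rho)$ gives
$$
\|f'(z^*)\|\le\frac\rho{\rho^2-|z^*-c|^2}=\frac{|z-c|^2}{\rho\,\Pi}.
$$
Therefore $\|\bar\partial g\|\le c'/(2\rho)$ a.e.\ in $G$.

By Green's formula, our integral is the sum, with suitable signs, of
$\int_{\Ga'}g\otimes\De\,dz$ and $2i\iint_G\bar\partial g\otimes\De\,dx\,dy$.
By Lemma \ref{Lpt}(ii), the Cauchy--Schwarz inequality and the spectral theorem,
its norm is at most
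\begin{equation}\label{two}
3\sup_{t\in U}\Big(\int_{\Ga'}\frac{\phi(t)}{p(z,t)}|dz|
+\iint_G\frac{c'}\rho\,\frac{\phi(t)}{p(z,t)}\,dx\,dy\Big).
\end{equation}
In $G$ we have $p(z,t)=u_t+y^2-Y^2\ge u_t+Y(y-Y)$. Integration in $y$ shows that
the double integral is at most $J_3(t)$. Next, by \eqref{v},
$$
Y|\chi'|=\frac{\chi\,|v|\,Y|v'|}{2(1+v^2)}\le\frac\chi2\,\frac{c'+1+v^2}{\sqrt{1+v^2}}.
$$
So $|dz|\le4\,ds+\chi\,d\tau$ on $\Ga'$, and $p(z,t)\ge u_t+\chi Y^2$ there.
Since $\alpha/(1+\alpha)\le\log(1+\alpha)$, the first integral in \eqref{two} is
at most $4J_2(t)+J_3(t)$. Now apply Lemma \ref{Lint}.
\end{proof}

Proposition \ref{P} follows from \eqref{split} and Lemmas \ref{Ldl} and \ref{Lconj}.

\begin{proof}[Proofs of Theorem \ref{T2} and Corollary \ref{C2}]
Let $z\notin\Sigma$. For $t\in U$ we have $|z-t|-\phi(t)\ge\dist(z,\Sigma)$, and
$\phi(t)\le\phi(0)+k|t|$. Hence $\sup_U\phi(t)/|z-t|<1$. Also
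$\sigma(A_0)\subset\clos U\subset\Sigma$. So $z\notin\sigma(A)$, and
$(z-A_n)^{-1}P_n\to(z-A)^{-1}$ strongly. If $\Sigma$ is bounded, then also
$A_nP_n\to A$ strongly. By partial fractions, $f(A_n)P_n\to f(A)$ strongly for
every rational $f$ bounded on $\Sigma$. Proposition \ref{P}, applied to $A_n$,
gives the upper bound.

In the setting of Theorem \ref{T1}, apply Proposition \ref{P} to $A_n$ with
$\phi=rd$ and $k=r$. Then $\Sigma_0\subset\Om$, and Corollary \ref{C2}(1) follows
from \eqref{wlim}. For part (2), we use two standard results \cite{Pa}. By
Paulsen's theorem, a compact complete $K$-spectral set becomes a complete
$1$-spectral set after a similarity with condition number at most $K$. By
Arveson's theorem, the latter property gives a normal boundary dilation.

For the lower bound, take $\Om=B(-1,1)\cup B(1,1)$, $\phi=kd$ with $0<k\le1$, and
\begin{equation}\label{ex}
A_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
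A=\begin{pmatrix}1&k\\-k&-1\end{pmatrix}.
\end{equation}
Then $\|F\|=1$, $A^2=(1-k^2)I$ and $\|A\|=1+k$. For $\alpha>0$, the function
$f_\alpha(z)=z/(\alpha+\sqrt{z^2+\alpha^2})$ maps
$\BC\setminus\{iy:|y|\ge\alpha\}$ onto $\BD$. It is holomorphic near $\Sigma$,
so by Runge's theorem it can be used as a test function. We have
$$
\|f_\alpha(A)\|=\frac{1+k}{\alpha+\sqrt{1-k^2+\alpha^2}}.
$$
Letting $\alpha\to0$ proves both remaining assertions.
\end{proof}

\section{MATRIX MODELS}

In this section we prove Theorem \ref{T3}. We work in one component of $\Om$ at
a time. We identify it with $\BD$, its real points with $(-1,1)$, and $E^2$ with
$H^2$. Let $\hd$ be the hyperbolic distance, so that $|b_t(z)|=\tanh\hd(z,t)$
for $t$ in this component. In the next two lemmas, $m=m(s)$ is finite and all
constants depend only on $r$, $s$ and $m$.

Call a sequence $(\la_i)$, indexed by integers, \emph{sparse} if
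$\hd(\la_i,\la_j)\ge|i-j|$. Such a sequence satisfies Carleson's condition with
an absolute constant. So it has the following properties, with uniform bounds
\cite[Chapter VII]{Gar}, \cite{Ni}.
\begin{itemize}
\item[(a)] Bounded data in a Banach space are interpolated by a bounded
holomorphic function.
\item[(b)] For a Hilbert space $X$, the map
$f\mapsto((1-|\la_i|^2)^{1/2}f(\la_i))$ takes $H^2(X)$ onto $\ell^2(X)$.
\item[(c)] Its Blaschke product is bounded away from zero outside any fixed
hyperbolic neighbourhood of the sequence.
\end{itemize}

\begin{lemma}\label{Lmult}
The set $Z$ where $\de$ is not invertible is a union of boundedly many sparse
sequences $Z_1,\dots,Z_l$. Let $B_1,\dots,B_l$ be their Blaschke products. There
are constants $N$ and $C$ such that $B=(B_1\cdots B_l)^N$ satisfies
$\|B\de^{-1}\|\le C$.
\end{lemma}

\begin{proof}
Let $\tanh L=s$. At distance at least $L$ from $(-1,1)$ we have
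$\|\Theta^{-1}\|\le1/s$, and so $\|\de^{-1}\|\le1/(s-r)$.

Fix $x\in(-1,1)$, and let $D_\ell$ be the hyperbolic disc of radius $\ell$ about
$x$. Let $P$ be the spectral projection of $A_0$ for $D_{2L+3}$. By the last
inequality in \eqref{Koebe}, its rank is bounded. Put $\de_1=\de+(I-\Theta)P$.
Then $\de_1$ differs from $P+\Theta(I-P)$ by at most $r$ in norm. Hence
$\|\de_1^{-1}\|\le1/(s-r)$ in $D_{L+3}$.

In that disc, $\de\de_1^{-1}-I$ has bounded rank and norm. So
$J=\det(\de\de_1^{-1})$ is holomorphic and bounded, and its zeros are the points
of $Z$. By Cramer's rule, $\|\de^{-1}\|\le C/|J|$. Let $z_0$ be a point at
distance $L$ from both $x$ and $(-1,1)$. Then
$1/J(z_0)=\det(\de_1\de^{-1})(z_0)$ is bounded. By Jensen's formula, $J$ has at
most $N$ zeros in $D_{L+2}$, for a constant $N$. Dividing them out and using
Harnack's inequality, we get $|J(z)|\ge C^{-1}\tanh^N\hd(z,Z)$ in $D_{L+1}$. As
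$x$ is arbitrary,
$$
\|\de(z)^{-1}\|\tanh^N\hd(z,Z)\le C,\qquad z\in\BD\setminus Z.
$$
Project $Z$ orthogonally onto $(-1,1)$; this does not increase distances. Each
interval of hyperbolic length $1$ receives boundedly many points. Number the
points in the order of their projections. For a sufficiently large constant $l$,
the residue classes modulo $l$ are sparse. Finally, $|B(z)|\le\tanh^N\hd(z,Z)$.
\end{proof}

\begin{lemma}\label{Lbeta}
There is a holomorphic function $\beta$, whose values are operators
$\BC^m\to X$, with $\|\beta\|\le C$ and the following property. Each
$f\in H^2(X)$ has the form $f=\de f_1+\beta f_2$, where $f_1\in H^2(X)$,
$f_2\in H^2(\BC^m)$ and $\|f_1\|+\|f_2\|\le C\|f\|$.
\end{lemma}

\begin{proof}
For a point $z$ of $\Om$, let $P=E\{t:|z-t|<sd(t)\}$, and let $\beta_z$ be a
partial isometry of $\BC^m$ onto $PX$. On $(I-P)X$ we have
$\|d(A_0)R_0(z)\|\le1/s$ and, by \eqref{Koebe}, $\|\Theta(z)^{-1}\|\le8/s$. So the
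compression of $\de(z)$ to $(I-P)X$ has an inverse of norm at most $8/(s-r)$.
Hence the rows $[\de(z),\beta_z]$ have uniformly bounded right inverses. By the
Schwarz lemma, the same holds for $[\de(z'),\beta_z]$ when
$\hd(z,z')\le\alpha_0$, for a small constant $\alpha_0<1$.

Let $O$ be the union of the hyperbolic discs of radius $\alpha_0/(2l)$ about the
points of $Z$. A connected family of $l+1$ of these discs would contain two
centres from the same $Z_i$ at distance less than $1$. So each component of $O$
contains at most $l$ points of $Z$, and these lie within $\alpha_0$ of each
other. On each component put $g_0=\beta_z$, where $z$ is one of these points.

For $i=1,\dots,l$, use (a) to find a bounded holomorphic $h_i$ in $\BD$ that
equals $g_{i-1}$ on $Z_i$, and put $g_i=(g_{i-1}-h_i)/B_i$. By (c) and the
maximum principle, $g_i$ is bounded and holomorphic in $O$. Put
$$
\beta=h_1+B_1h_2+\dots+B_1\cdots B_{l-1}h_l.
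$$
Then $g_0-\beta=B_1\cdots B_lg_l$ vanishes on $Z$. So $[\de,\beta]$ has uniformly
bounded right inverses at the points of $Z$.

Let $\mathcal S=\de H^2(X)+\beta H^2(\BC^m)$. By (b),
$H^2(X)=\mathcal S+B_iH^2(X)$ for each $i$, with control of norms. Since
$B_i\mathcal S\subset\mathcal S$, iteration gives $H^2(X)=\mathcal S+BH^2(X)$.
By Lemma \ref{Lmult}, $BH^2(X)\subset\de H^2(X)$, again with control of norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Sufficiency.} The constants do not depend on the component. Hence
$f\mapsto W(\beta f)$ maps $E^2(\Om,\BC^m)$ onto $X$. It intertwines
multiplication by $h\in H^\infty(\Om)$ with $h(A)$, and its kernel contains
$BE^2(\BC^m)$. By the Beurling--Lax theorem, this kernel is
$\vartheta E^2(\BC^m)$ for an $m\times m$ inner function $\vartheta$, invertible
wherever $B\ne0$. In particular, $\vartheta$ is invertible at
$\la=\gamma_1(is)$. The last paragraph of the proof of Theorem \ref{T1} now shows
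that $\wh M_z$ is taken to $A$.

\emph{Necessity.} A model of size $n$ gives an isomorphism
$V:E^2(X)/\de E^2(X)\to E^2(\BC^n)/\vartheta E^2(\BC^n)$ that intertwines all
$\wh M_h$. It splits over the components. By the commutant lifting theorem
\cite{SzNF}, $V[f]=[\Phi f]$, where $\Phi(z):X\to\BC^n$ is holomorphic and
$\|\Phi\|\le\|V\|$.

Let $P=E\{t:|z-t|<sd(t)\}$. It suffices to bound $\rank P$ for real $z\in\Om$,
and we may assume that $z=\gamma_j(0)$. By \eqref{Koebe}, the operator
$T=\gamma_j^{-1}(A_0)|PX$ has norm at most $s$. For $\xi\in PX$, the function
$g_\xi(\zeta)=(I-\zeta T)^{-1}\xi$ is orthogonal to $\Theta H^2(X)$. So for all
$f\in H^2(X)$,
$$
\|g_\xi+\de f\|\ge(\|g_\xi\|^2+\|f\|^2)^{1/2}-r\|f\|\ge\sqrt{1-r^2}\,\|\xi\|.
$$
Therefore $\|\Phi g_\xi\|^2\ge(1-r^2)\|V^{-1}\|^{-2}\|\xi\|^2$. Sum this over an
orthonormal basis of $PX$. The operator $\Phi(\zeta)(I-\zeta T)^{-1}$ has rank at
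most $n$, so its squared Hilbert--Schmidt norm is at most $n\|V\|^2(1-s)^{-2}$.
We obtain
$$
\rank P\le\frac{n\|V\|^2\|V^{-1}\|^2}{(1-r^2)(1-s)^2}.
$$

\emph{Sharpness.} Choose $z$ with $\rank P=m(s)$, and put
$iF=(z-A_0)d(A_0)^{-1}P$. Then $\|F\|<s$ and $A=zP+A_0(I-P)$. So the range of
$A-z$ has codimension at least $m(s)$. In a model of size $n$ this range contains
the cosets of all functions that vanish at $z$. Hence its codimension is at most
$n$.
\end{proof}

\section{PARABOLIC DOMAINS}

We pass from the norm of $F$ to its essential norm by changing the weight. If
$w\ge a\phi>0$ on $\sigma(A_0)$, put $T_w=(\phi/w)^{1/2}(A_0)$. Then
$\|T_w\|^2\le1/a$, and $A$ does not change when the pair $(\phi,F)$ is replaced
by $(w,T_wFT_w)$.

\begin{lemma}\label{Less}
If $T_n=T_n^*\to T$ strongly and $\|T_n\|^2\le1/a$, then
$$
\limsup\|T_nFT_n\|\le\max(\|TFT\|,\ \|F\|_\ess/a).
$$
\end{lemma}

\begin{proof}
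Take two sequences of unit vectors. Passing to a subsequence, write them as
$\xi+\xi_n$ and $\eta+\eta_n$, where $\xi_n,\eta_n\to0$ weakly. Then
$T_n\xi_n,T_n\eta_n\to0$ weakly, and so
$$
\langle T_nFT_n(\xi+\xi_n),\eta+\eta_n\rangle
=\langle TFT\xi,\eta\rangle+\langle FT_n\xi_n,T_n\eta_n\rangle+o(1).
$$
The upper limit of the modulus is at most
$$
\|TFT\|\|\xi\|\|\eta\|+a^{-1}\|F\|_\ess(1-\|\xi\|^2)^{1/2}(1-\|\eta\|^2)^{1/2}.
$$
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The complement of $\Om^0$ contains a vertical ray. So $\Om^0\cup B(0,R)\ne\BC$,
and this set is regular. Its distance function satisfies
$d(t)\ge\max(a\phi(t),R-|t|)$ on $\sigma(A_0)$. Thus $T_d\to0$ strongly as
$R\to\infty$. By Lemma \ref{Less}, $\|T_dFT_d\|<1$ for large $R$. If $a>\|F\|$,
this holds for $R=0$. Enlarging the set does not increase this norm.
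\end{proof}

Now assume (Y). We use the following fact \cite[Lemma 2.1]{Y2}:
\begin{equation}\label{incl}
\text{if }\ ak_0<1\ \text{ and }\ \frac a{\sqrt{1-a^2k_0^2}}<\mu,\ \text{ then }
\bigcup_{t\in\mathcal D(\phi)}B(t,a\phi(t))\subset\Om_{\mu,R}\ \text{ for large }R.
\end{equation}
With Corollary \ref{C1}, it gives back a model in $\Om_{\mu,R}$ for each
$\mu>\mu_0$. At the critical width we obtain the following.

\begin{corollary}\label{C3}
Assume {\rm(Y)}.

{\rm(1)} There is a complete $K$-spectral set $\Sigma$ for $A$, with
$K=2C_0(1-\varkappa)^{-1/2}$, such that for every $\mu>\mu_0$ one has
$\Sigma\subset\Om_{\mu,R}$ for some $R$.

{\rm(2)} If $F\ne0$ and $\|F\|k_0<1$, then for some $R$ the closure of
$B(0,R)\cup\bigcup_tB(t,\|F\|\phi(t))$ is a complete $K$-spectral set, with
$K=2C_0(1-\|F\|k_0)^{-1/2}$.
\end{corollary}

\begin{proof}
Extend $\phi$ by zero outside $\mathcal D(\phi)$. Let $ak_0<k<1$ and
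$w_0=\max(a\phi,R-|t|)$. The function $q=k^2t^2-w_0^2$ is bounded below. For
large $t$, the derivative $\phi'$ is nonincreasing and $0\le a\phi'\le k$, so $q$
is convex there. Moreover, $q'\to+\infty$. Hence the tangent at any sufficiently
large $t$ lies below the whole graph of $q$. The same holds at $-\infty$. So the
greatest convex minorant of $q$ agrees with $q$ for large $|t|$. Write it as
$k^2t^2-w_1^2$. Then $w_1\ge w_0$ satisfies \eqref{conv}, and $w_1=a\phi$ for
large $|t|$. Taking $a=\|F\|$ and $k=(1+ak_0)/2$, we get (2) from Theorem \ref{T2}.

For (1), put $k=(1+\varkappa)/2$. Choose $a_n$ strictly decreasing to
$\|F\|_\ess$, with $a_1k_0<k$. Construct $w_1$ with $a=a_1$, taking $R$ so large
that $\|T_{w_1}FT_{w_1}\|<1$. Define
$$
w_{n+1}^2=\min\big(w_n^2,\ (a_{n+1}/a_1)^2w_1^2+R_n\big).
$$
Each $w_n$ satisfies \eqref{conv}, and $w_n\ge a_n\phi$. As $R_n\to\infty$ with
$n$ fixed, $T_{w_{n+1}}\to T_{w_n}$ strongly. By Lemma \ref{Less} we can choose
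$R_n\ge n$ so that $\|T_{w_{n+1}}FT_{w_{n+1}}\|<1$.

The sequence $w_n$ is eventually constant on each compact set, and its limit $w$
satisfies \eqref{conv}. The operators $T_{w_n}FT_{w_n}$ converge weakly to a
contraction $\widetilde F$, and the pair $(w,\widetilde F)$ defines $A$. Both
facts are checked on vectors with compact spectral support. Let $\Sigma$ be the
set that Theorem \ref{T2} gives for $w$. For each $n$ we have $w\le a_n\phi$ for
large $|t|$. So the inclusions follow from \eqref{incl}.
\end{proof}

\begin{remarks}
(1) One cannot put $\Sigma=\clos\Om_{\mu_0,R}$. Let $\phi(t)=\sqrt{1+|t|}$ and
let $F$ be unitary, so that $\mu_0=1$. For large $x$, the envelope of the discs is
$y^2=x+\frac54$, whereas $\partial\Om_{1,R}$ is $y^2=x+1$. Suitable diagonal $A_0$
and $F$ produce an unbounded sequence of eigenvalues on the envelope.

(2) For $\Om=\Om_{\mu,R}$, the functions $d$ and $\phi$ are comparable on
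$\mathcal D(\phi)$. Also $\phi$ is comparable to $\phi(x)$ on $[x,x+\phi(x)]$ for
$x\ge0$. So for $\mu>\mu_0$ and large $R$, Theorem \ref{T3} says that $A$ has a
matrix model in $\Om_{\mu,R}$ if and only if
$$
\sup_{x\ge0}\ \rank E\{t:\ x\le|t|\le x+\phi(x)\}<\infty.
$$
In this case Lemma \ref{Lmult} provides a scalar multiple of $\de$, a possibility
mentioned in \cite{Y2}.

(3) We have not determined the best value of the absolute constant $C_0$.
\end{remarks}

\section{PROOFS OF AUXILIARY LEMMAS}

\begin{lemma}\label{Llen}
Let $Y\ge0$, and let $x^2+Y(x)^2$ be convex on $\BR$. Let $t\in\BR$ and $\ell>0$.
Then the set $\{x:|x+iY(x)-t|\le\ell\}$ is an interval (possibly empty), and the
graph of $Y$ over it has length at most $6\ell$.
\end{lemma}

\begin{proof}
The set is an interval because $(x-t)^2+Y^2$ is convex. Suppose first that $Y$ is
smooth and positive, and put $v=Y'$. Then $1+v^2+Yv'\ge0$, and so
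$$
\Big(\frac{Yv}{\sqrt{1+v^2}}\Big)'=\frac{v^2}{\sqrt{1+v^2}}+\frac{Yv'}{(1+v^2)^{3/2}}
\ge\sqrt{1+v^2}-2.
$$
Hence the length of the graph over any $[x_1,x_2]$ is at most
$2(x_2-x_1)+Y(x_1)+Y(x_2)$. For general $Y$, mollify $Y^2$, add a small positive
constant, and use the lower semicontinuity of length. On our interval,
$x_2-x_1\le2\ell$ and $Y\le\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lreg}]
Fix $t$. Exhaust $\Om$ by an increasing sequence of finite unions $\Om^n$ of
discs centred on $\BR$, one of which is $B(t,d(t))$. The components of $\Om^n$
are Jordan domains. The boundary of $\Om^n$ lies on the graphs of $\pm Y$, where
$x^2+Y^2$ is the maximum of $x^2$ and finitely many affine functions. By
Lemma \ref{Llen},
$$
\frac1{2\pi}\int_{\partial\Om^n}\frac{d(t)}{|z-t|^2}|dz|
\le\frac{d(t)}{2\pi}\int_{d(t)}^\infty\frac{2\cdot12\ell}{\ell^3}\,d\ell=\frac{12}\pi<4.
$$
This bounds the squared $E^2(\Om^n)$ norm of $k_t$. By Carath\'eodory's kernel
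theorem, the normalized conformal maps onto the components of $\Om^n$ containing
$\gamma_j(0)$ converge to $\gamma_j$. The $H^2$ norm is lower semicontinuous
under locally uniform convergence. Hence $\|k_t\|\le2$.

For $\Om_{\mu,R}$, use $\Om^n=\Om_{\mu,R}\cap\{|\Re z|<n\}$. This is a union of
at most three convex sets. So its boundary has length at most $6\pi\ell$ in any
disc of radius $\ell$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lgeo}]
The convex function $t^2-\phi^2/k^2$ is a supremum of affine functions. Each of
them is at most $t^2$, so it has the form $t^2-|t-z|^2$ with $z\in\BC$. Hence
$\phi/k$ is the distance to a nonempty set, and $\phi$ is $k$-Lipschitz.

The function $(x-t)^2-\phi(t)^2-\eps t^2$ is convex in $t$. This gives the unique
minimum point and the inequality $u_t\ge\eps(t-c)^2$. Taking $t=x$, we see that
$Y\ge\phi$. Conversely, if $Y(x)>0$, then $|x-c|<\phi(c)$, and so $\phi(x)>0$.

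With $c_j=c(x_j)$ we have
$$
2(x_1-x_2)(c_1-c_2)=u_{c_2}(x_1)+u_{c_1}(x_2)\ge2\eps(c_1-c_2)^2.
$$
So $c$ is nondecreasing and Lipschitz. The convex function
$x^2+Y^2=\max_t(2xt-t^2+\phi(t)^2)$ has the continuous subgradient $2c$, which is
therefore its derivative.

Finally, let $\rho>0$. For small real $h$ we have $\phi(c+h)\ge\rho-k|h|>0$. By
minimality,
$$
(x-c-h)^2-(\rho-k|h|)^2\ge(x-c)^2-\rho^2.
$$
Letting $h\to0$ from either side gives $|x-c|\le k\rho$. Hence
$Y^2=\rho^2-(x-c)^2\ge\eps\rho^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lint}]
Regard $ds$ and $\chi^{1/4}d\tau$ as measures on $\Ga_+$. We claim that each
gives mass at most $C\ell$ to a closed disc of radius $\ell$ centred on $\BR$.
For $ds$ this is Lemma \ref{Llen}. For the second measure put
$$
\Psi(v)=\eps^{1/16}\int_0^v(1+y^2)^{-7/16}dy.
$$
Since $|v|\le\eps^{-1/2}$, we have $|\Psi(v)|\le8$. By \eqref{v},
$$
\chi^{1/4}d\tau=\chi^{1/4}ds+Y\,d\Psi(v)\le9\,ds+d\big(Y\Psi(v)\big).
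$$
Integrate this over the components of the intersection of $U$ with the interval
from Lemma \ref{Llen}. The boundary terms vanish where $Y=0$. So at most two
remain, each at most $8\ell$. The claim follows.

After a translation and a dilation we may assume that $t=0$ and $\phi(0)=1$.
Write $u=u_0=x^2+Y^2-1$ and $q=u+Y^2$. The function $u$ is convex, and by
Lemma \ref{Lgeo},
$$
u'=2c,\qquad u\ge\eps c^2,\qquad|\rho-1|\le|c|,\qquad q\ge\eps(c^2+\rho^2)\ge\eps/2.
$$
If $q\le\alpha$, then $Y^2\le\alpha$ and $(|x|-1)^2\le|x^2-1|=|u-Y^2|\le\alpha$.
So $x+iY$ lies within $\sqrt{2\alpha}$ of $1$ or $-1$. By the claim, both measures
of the set $\{q\le\alpha\}$ are at most $C\sqrt\alpha$. Integrating in $\alpha$
from $\eps/2$, we get
\begin{equation}\label{master}
\int_U\eps^{-1/4}q^{-3/4}\,(ds+\chi^{1/4}d\tau)\le C\eps^{-1/2}.
\end{equation}

\emph{The integral $J_1$.} Where $u\ge Y^2$, the integrand is at most
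$2/q\le C\eps^{-1/4}q^{-3/4}$, and \eqref{master} applies. Where $u<Y^2$, we have
$Y\ge\max(\sqrt u,\sqrt\eps/2)$. Since $\rho\le1+|c|$,
$$
\frac{\min(1,c^2)}u\,ds\le\frac{2|c|\min(1,|c|)}{uY}\,dx
\le\frac{\min(1,\sqrt{u/\eps})}{uY}\,|du|.
$$
The function $u$ has at most two intervals of monotonicity. So this part
contributes at most
$$
2\int_0^\eps\frac{2\,du}{\eps\sqrt u}+2\int_\eps^\infty\frac{du}{u^{3/2}}=12\eps^{-1/2}.
$$

\emph{The integral $J_2$.} The set $\{|c|\ge\frac12\}$ contributes at most
$4J_1$. Where $|c|<\frac12$, we have $\rho\ge\frac12$. Hence
$u+\chi Y^2\ge\chi q\ge(\eps/4)^{1/4}q^{3/4}$, and \eqref{master} applies.

\emph{The integral $J_3$.} From $\log(1+\alpha)\le4\min(\alpha,\alpha^{1/4})$ and
$\chi\le1$ we obtain
$$
\frac1{Y^2}\log\Big(1+\frac{\chi Y^2}u\Big)
\le\frac{4\chi^{1/4}}{u^{1/4}\max(u,Y^2)^{3/4}}\le8\chi^{1/4}u^{-1/4}q^{-3/4}.
$$
Where $|c|\ge\frac12$, we have $u\ge\eps/4$, and \eqref{master} applies. Where
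$|c|<\frac12$, we have $u^{-1/4}\le\eps^{-1/4}|c|^{-1/2}$ and
$$
q^{-3/4}d\tau\le2q^{-1/4}c'\,dx\le C\eps^{-1/4}c'\,dx.
$$
Since $c$ is nondecreasing, this part is at most
$C\eps^{-1/2}\int_{-1/2}^{1/2}|c|^{-1/2}dc$. The lemma is proved.
\end{proof}

\end{document}
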